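\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\uu}{\mathbf u}
\newcommand{\ff}{\mathbf f}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ball}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dn}{\partial_\nu^Q}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
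\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Fourth-order Wentzell problems with rough coefficients]{Fourth-order Wentzell problems on Lipschitz domains: optimal regularity of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $B(\alpha B)$, $B=-\Div Q\nabla$, with Wentzell boundary conditions on a bounded Lipschitz domain $\Omega\subset\R^d$. For $Q\in C^{1,1}$, Plo\ss{} proved generation of an analytic semigroup and described the domain of the generator in terms of $H^{3/2}(\Omega)$. We show that this description holds for all bounded, symmetric, uniformly elliptic $Q\in H^{s,p}(\Omega)$ if and only if $s\ge\frac12$ and $sp\ge d$. The endpoint class $H^{1/2,2d}$ contains discontinuous matrices. Generation, H\"older continuity of solutions and eventual positivity need no smoothness of $Q$. In that generality we prove that the domain of the power $\theta$ of the operator consists of H\"older continuous functions exactly when $\theta>\max\{\frac d8,\frac{d-1}6\}$.
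\end{abstract}
\maketitle

\section{Introduction}

A boundary that stores mass or energy obeys an evolution law of its own. This leads to dynamic, or Wentzell, boundary conditions; see \cite{Gol06} for their derivation. In a heterogeneous medium neither the boundary nor the coefficients need be smooth. We ask how rough the coefficients may be in the problem
\begin{alignat}{2}
\partial_tu+B(\alpha B)u&=0&\quad&\text{in }(0,\infty)\times\Omega,\label{w1}\\
\tr B(\alpha B)u-\beta(\dn+\delta\tr)(\alpha Bu)-\gamma\tr u&=0&&\text{on }(0,\infty)\times\Gamma,\label{w2}\\
\dn u+\delta\tr u&=0&&\text{on }(0,\infty)\times\Gamma.\label{w3}
\end{alignat}
Here $\Omega\subset\R^d$ is a bounded domain with Lipschitz boundary $\Gamma$, $B=-\Div Q\nabla$ with a bounded, symmetric, uniformly elliptic matrix $Q$, and $\dn$ is the co-normal derivative. The functions $\alpha,\beta,\gamma,\delta$ are bounded and real. If the boundary values of $u$ are regarded as a second unknown, the problem becomes $\partial_t\uu+\Aa\uu=0$ in $\Hh=L^2(\Omega)\times L^2(\Gamma)$, with
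\begin{equation}\label{matrix}
\Aa=\begin{pmatrix}B(\alpha B)&0\\ \beta(\dn+\delta\tr)(\alpha B)&\gamma\end{pmatrix}.
\end{equation}

For second-order equations this approach is developed in \cite{AMPR03,Nit11}. Denk, Kunze and Plo\ss{} \cite{DKP21} carried it out for the Bi-Laplacian on Lipschitz domains; a recent variant with surface diffusion is treated in \cite{CEM26}. The work closest to ours is that of Plo\ss{} \cite{Plo24}. For $Q\in C^{1,1}(\overline\Omega)$ and $\delta\ge0$, its main theorem states that $-\Aa$ generates an analytic semigroup and that
\begin{equation}\label{domain}
D(\Aa)=\bigl\{(u,\tr u)\bigm| u,\ \alpha Bu\in H^{3/2}_B(\Omega),\ \dn u+\delta\tr u=0\bigr\},
\end{equation}
where $H^s_B(\Omega)=\{u\in H^s(\Omega)\mid Bu\in L^2(\Omega)\}$. The exponent $\frac32$ cannot be raised, even for the Laplacian \cite{Cos19}. The assumption on $Q$ comes from the trace theory of Behrndt, Gesztesy and Mitrea \cite{BGM25}, which extends results for the Laplacian \cite{JK81,JK95,GM08}.

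We prove \eqref{domain} for $Q$ in the Bessel potential space $H^{1/2,2d}(\Omega)$. This covers $C^{0,s}(\overline\Omega)$ for $s>\frac12$. It also covers $W^{1,d}(\Omega)$, and hence discontinuous matrices such as $(2+\sin\log\log\frac R{|x-x_0|})I$ with $x_0\in\overline\Omega$ and $R$ large. In the scale $H^{s,p}$ the result is optimal on every Lipschitz domain:
\[
\eqref{domain}\text{ holds for all such }Q\in H^{s,p}(\Omega)\quad\Longleftrightarrow\quad s\ge\tfrac12\ \text{ and }\ sp\ge d .
\]

The heart of the matter is a second-order statement: a function in $H^1_B(\Omega)$ has its co-normal derivative in $L^2(\Gamma)$ if and only if it lies in $H^{3/2}(\Omega)$. The Neumann problem on Lipschitz domains has been studied for H\"older or Dini continuous coefficients \cite{MT00,MT05,KS11}, and under a Carleson condition when the Lipschitz constant is small \cite{DPR17}. We know of no earlier proof of this equivalence at the critical regularity. One obstacle to a plain perturbation argument is that data of order $-\frac12$ need not produce $H^{3/2}$-solutions on Lipschitz domains; see \cite{JK95,JK26} for the Dirichlet Laplacian.

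In Section~\ref{s2} we construct $\Aa$ for measurable $Q$ and $\delta$ of either sign (Theorem~\ref{gen}). We use the form of \cite{DKP21,Plo24}, but avoid the minimal operator whose density is assumed in \cite{Plo24}.

Section~\ref{s3} leads to the main result, Theorem~\ref{main}. For $H^{3/2}$-regularity we freeze the coefficients at the point of evaluation and estimate commutators, a device of Chiarenza, Frasca and Longo \cite{CFL91}; see \cite{BCO17} for critical fractional coefficients in the Beltrami equation. We combine this with the Rellich identity, used as in \cite{JK81}, where we treat the derivative of $Q$ as a distribution of order $-\frac12$. For the converse we use the first-order formulation of \cite{AAM10} and, as in \cite{AA11}, compare with coefficients that are constant in a transversal direction. Two counterexamples show optimality.

In Section~\ref{s4}, $Q$ is again only measurable. Theorem~\ref{hoelder} determines which powers of $\Aa$ have a domain of H\"older continuous functions. For $\Aa$ itself this happens exactly when $d\le6$. The case $d=7$ is not decided by \cite[Remark~4.8]{Plo24}. Finally, Theorem~\ref{pos} gives eventual positivity for $\gamma=0$ and all $\delta\ge0$, whereas \cite{Plo24} requires $\gamma=\delta=0$ and $Q\in C^{1,1}$.

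\section{The setting with measurable coefficients}\label{s2}

We write $\la\cdot,\cdot\ra_\Omega$, $\la\cdot,\cdot\ra_\Gamma$ and $\|\cdot\|_\Omega$, $\|\cdot\|_\Gamma$ for the inner products and norms of $L^2(\Omega)$ and $L^2(\Gamma)$, and we often omit $\tr$. Balls are denoted by $\Ball(x,r)$. The space $H^{s,p}(\Omega)$ consists of the restrictions of elements of $H^{s,p}(\R^d)$. The following is assumed throughout.

\begin{hyp}\label{h1}
$\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with Lipschitz boundary $\Gamma$. For some $\kappa\in(0,1)$, the measurable function $Q$ takes its values in
\[
K=\{A\in\R^{d\times d}\mid A=A^T,\ \kappa I\le A\le\kappa^{-1}I\}.
\]
Moreover $\alpha\in L^\infty(\Omega,\R)$ and $\beta,\gamma,\delta\in L^\infty(\Gamma,\R)$, and $\alpha,\beta$ are bounded below by a positive constant.
\end{hyp}

\subsection{The weak co-normal derivative}
For $u\in H^1(\Omega)$, the expression $Bu=-\Div Q\nabla u$ is a distribution. So $H^s_B(\Omega)$, with norm $\|u\|_{H^s(\Omega)}+\|Bu\|_\Omega$, is defined for $s\ge1$.

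\begin{definition}
Let $W$ be the space of all $u\in H^1_B(\Omega)$ for which there is a function $\dn u\in L^2(\Gamma)$ with
\begin{equation}\label{green}
\la Q\nabla u,\nabla v\ra_\Omega=\la Bu,v\ra_\Omega+\la\dn u,v\ra_\Gamma\qquad(v\in H^1(\Omega)).
\end{equation}
It is a Banach space with the norm $\|u\|_W=\|u\|_{H^1(\Omega)}+\|Bu\|_\Omega+\|\dn u\|_\Gamma$.
\end{definition}

By the trace inequality
\begin{equation}\label{trace}
\|v\|_\Gamma^2\le\eps\|\nabla v\|_\Omega^2+C_\eps\|v\|_\Omega^2,
\end{equation}
the form $\fb_\delta(u,v)=\la Q\nabla u,\nabla v\ra_\Omega+\la\delta u,v\ra_\Gamma$ on $H^1(\Omega)$ is closed and bounded below. Its self-adjoint operator $B_\delta$ is the restriction of $B$ to $\{u\in W\mid\dn u+\delta u=0\}$. It has compact resolvent, and $D(B_\delta)$ is continuously and densely embedded in $H^1(\Omega)$. For $\delta=0$ we write $B_N$.

\begin{lemma}\label{weak}
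For $w,f\in L^2(\Omega)$ and $g\in L^2(\Gamma)$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $w\in W$, $Bw=f$ and $\dn w+\delta w=g$.
\item $\la w,B_\delta v\ra_\Omega=\la f,v\ra_\Omega+\la g,v\ra_\Gamma$ for all $v\in D(B_\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{green}, (i) implies (ii). Assume (ii). For large $\lambda$, the Lax--Milgram lemma gives $z\in H^1(\Omega)$ with
\[
\fb_\delta(z,v)+\lambda\la z,v\ra_\Omega=\la f+\lambda w,v\ra_\Omega+\la g,v\ra_\Gamma\qquad(v\in H^1(\Omega)).
\]
Then $w-z$ is orthogonal to the range of $B_\delta+\lambda$. Hence $w=z$, and (i) follows.
\end{proof}

\subsection{The operator on the product space}
Let $\Hh=L^2(\Omega)\times L^2(\Gamma,\beta^{-1}dS)$ and $Ju=(u,\tr u)$. On $D(\fa)=JD(B_\delta)$ put
\[
\fa(Ju,Jv)=\la\alpha B_\delta u,B_\delta v\ra_\Omega+\la\beta^{-1}\gamma u,v\ra_\Gamma .
\]

\begin{theorem}\label{gen}
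The form $\fa$ is densely defined, symmetric, bounded below and closed. Its operator $\Aa$ is self-adjoint, has compact resolvent, and acts by \eqref{matrix} on
\begin{equation}\label{domW}
D(\Aa)=\{Ju\mid u,\ \alpha Bu\in W,\ \dn u+\delta u=0\}.
\end{equation}
Thus $-\Aa$ generates an analytic semigroup $\Tt$. For every $\uu_0\in\Hh$, the first component of $\Tt(t)\uu_0$ solves \eqref{w1}--\eqref{w3}.
\end{theorem}
\begin{proof}
The map $J\colon H^1(\Omega)\to\Hh$ is compact. Its range is dense, since it contains $C_c^\infty(\Omega)\times\{0\}$ and traces are dense in $L^2(\Gamma)$. As $D(B_\delta)$ is dense in $H^1(\Omega)$, the form is densely defined. It is symmetric and bounded below by $-\|\gamma\|_\infty$, and the form norm of $Ju$ is equivalent to the graph norm of $u\in D(B_\delta)$. So $\fa$ is closed and $\Aa$ has compact resolvent.

Let $u\in D(B_\delta)$ and $w=\alpha Bu$. Then $\Aa Ju=(f,g)$ means that
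\[
\la w,B_\delta v\ra_\Omega=\la f,v\ra_\Omega+\la\beta^{-1}(g-\gamma u),v\ra_\Gamma\qquad(v\in D(B_\delta)).
\]
Lemma~\ref{weak} now gives \eqref{matrix} and \eqref{domW}. For $t>0$ we have $\Tt(t)\uu_0\in D(\Aa^2)$. So the second component of $\Aa\Tt(t)\uu_0$ is the trace of the first, which is \eqref{w2}.
\end{proof}

\section{Coefficients of critical Sobolev regularity}\label{s3}

In view of \eqref{domW}, we have to decide when $W=H^{3/2}_B(\Omega)$. In Sections~\ref{s31}--\ref{s33} we make the following assumption.

\begin{hyp}\label{h2}
The entries of $Q$ belong to $H^{1/2,2d}(\Omega)$.
\end{hyp}

\subsection{Tools}\label{s31}
Put $p_*=\frac{2d}{d-1}$, so that $H^{1/2}\subset L^{p_*}$ and $\frac1{2d}+\frac1{p_*}=\frac12$. Let $\varrho=\dist(\cdot,\Gamma)$ and
\[
[v]_O^2=\int_O\int_O\frac{|v(x)-v(y)|^2}{|x-y|^{d+1}}\,dx\,dy,\qquad
\Ss q(y)^2=\int_{\R^d}\frac{|q(x)-q(y)|^2}{|x-y|^{d+1}}\,dx .
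\]
Then $\|v\|_\Omega+[v]_\Omega$ is an equivalent norm on $H^{1/2}(\Omega)$. We use the following known facts.

\begin{enumerate}[(F1)]
\item $\|q\|_{2d}+\|\Ss q\|_{2d}$ is finite exactly for $q\in H^{1/2,2d}(\R^d)$, and it is an equivalent norm there \cite{Ste61}.

\item For $v,w\in H^{1/2}(\R^d)$ and $r=\frac{2d}{2d-1}$,
\[
\|\one_\Omega vw\|_{H^{1/2,r}(\R^d)}\le C\|v\|_{H^{1/2}}\|w\|_{H^{1/2}}.
\]
This combines the fractional Leibniz rule \cite{GO14}, with $\frac1r=\frac12+\frac1{p_*}$, and the fact that $\one_\Omega$ is a multiplier of $H^{s,r}(\R^d)$ for $0\le s<\frac1r$ \cite{Str67}.

\item Every $q\in H^{1/2,2d}(\R^d)$ has a representative that is continuous on almost every line $x'=\mathrm{const}$, where $x=(x',x_d)$. For every measurable $\phi\colon\R^{d-1}\to\R$,
\[
\int_{\R^d}\frac{|q(x)-q(x',\phi(x'))|^{2d}}{|x_d-\phi(x')|^d}\,dx\le C_d\|q\|_{H^{1/2,2d}}^{2d}.
\]
Indeed, $q\in L^{2d}(\R^{d-1},H^{1/2,2d}(\R))$ by \cite{Str67}, and $H^{1/2,2d}(\R)$ embeds into the Slobodeckij space $W^{1/2,2d}(\R)$. As $\frac12\cdot2d>1$, the fractional Hardy inequality \cite[Section~1.4.4]{Gri85} applies on each line.

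\item Let $k\in C^2(\R^d\setminus\{0\})$ be odd and positively homogeneous of degree $1-d$. For $g\in L^2(\Gamma)$, the potential $v=k*(g\,dS)$ satisfies
\[
\|v\|_{H^{1/2}(\Omega)}\le C\|k\|_{C^2(S^{d-1})}\|g\|_\Gamma .
\]
The bound for $\|\varrho^{1/2}\nabla v\|_\Omega$ is \cite[Theorems~1.3 and~5.1]{HMMM17}, and the bound for $\|v\|_\Omega$ follows from Schur's test. These two norms control $\|v\|_{H^{1/2}(\Omega)}$ for every $v\in C^1(\Omega)$. This is the elementary half of \cite[Theorem~4.1]{JK95}, whose proof does not use harmonicity.

\item If $Q\in C^\infty(\R^d,K)$, then $W=H^{3/2}_B(\Omega)$ with equivalent norms, and $C^\infty(\overline\Omega)$ is dense in this space; see \cite[Theorem~3.14]{Plo24}, which rests on \cite{BGM25}. We need no information about the constants.
\end{enumerate}

We extend $Q$ to $\R^d$ as follows. Take a symmetric extension $q\in H^{1/2,2d}(\R^d)$ of $Q-I$, and compose $I+q$ with the nearest point projection onto the convex set $K$. This projection is $1$-Lipschitz and fixes $I$. By (F1) we may therefore assume that
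\begin{equation}\label{ext}
Q\colon\R^d\to K,\qquad Q-I\in H^{1/2,2d}(\R^d).
\end{equation}

Let $U$ be the open convex set of symmetric matrices with $\frac\kappa2I<A<\frac2\kappa I$, and let $m=d(d+1)/2$ be its dimension.

\begin{lemma}\label{subst}
Let $G\colon U\to L^2(\Omega)$ be smooth, with $\|\partial_A^\sigma G(A)\|_{H^{1/2}(\Omega)}\le M$ for $A\in U$ and $|\sigma|\le m+1$. Then $v(x)=G(Q(x),x)$ satisfies
\[
\|v\|_{H^{1/2}(\Omega)}\le C(1+\|\Ss Q\|_{2d})M,
\]
where $C$ depends only on $\Omega$ and $\kappa$. In particular, multiplication by $Q$ is bounded on $H^{1/2}(\Omega)^d$.
\end{lemma}
\begin{proof}
For almost every $x$ we have $G(\cdot,x)\in Z:=H^{m+1}(U)\subset C^1(\overline U)$, which defines $v$. With $G^*(x)=\|G(\cdot,x)\|_Z$ we get $|v|\le CG^*$ and
\[
|v(x)-v(y)|\le C\|G(\cdot,x)-G(\cdot,y)\|_Z+C|Q(x)-Q(y)|\,G^*(y).
\]
By Fubini's theorem, the first term contributes at most $CM$ to $[v]_\Omega$. The second contributes at most $C\|\Ss Q\|_{2d}\|G^*\|_{p_*}$, and $\|G^*\|_{p_*}\le CM$ by the inequalities of Minkowski and Sobolev. For the last claim take $G(A,x)=AF(x)$.
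\end{proof}

The next estimate is of Kato--Ponce type. It requires no smoothness of $F$, so it can be applied to functions extended by zero across $\Gamma$.

\begin{lemma}\label{comm}
Let $T$ be a Fourier multiplier whose symbol $\tau\in C^\infty(\R^d\setminus\{0\})$ is homogeneous of degree zero. Let $2<p,r<\infty$ with $\frac1p+\frac1r=\frac12$. Then $[T,q]F=T(qF)-qTF$ satisfies
\[
\|[T,q]F\|_{H^{1/2}(\R^d)}\le C\|\tau\|_{C^{d+2}(S^{d-1})}\|q\|_{H^{1/2,r}(\R^d)}\|F\|_{L^p(\R^d)}.
\]
\end{lemma}
\begin{proof}
Normalize the three norms on the right to $1$. Let $(\Delta_j)_{j\ge0}$ be an inhomogeneous Littlewood--Paley decomposition and $S_j=\sum_{i\le j}\Delta_i$. As $p,r\ge2$, the sequences $a_j=2^{j/2}\|\Delta_jq\|_r$ and $b_j=\|\Delta_jF\|_p$ have norm at most $C$ in $\ell^r$ and $\ell^p$, respectively. Split $[T,q]F$ into
\[
\sum_{j\ge3}[T,S_{j-3}q]\Delta_jF+\sum_{j\ge3}[T,\Delta_jq]S_{j-3}F+\sum_{|j-k|\le2}[T,\Delta_jq]\Delta_kF .
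\]
Each term with index $j$ has its spectrum in a ball of radius $C2^j$. Since $\frac12>0$, it suffices to bound the sequence of their $L^2$-norms, multiplied by $2^{j/2}$, in $\ell^2$.

In the first sum $T$ only meets frequencies of size $2^j$. There it acts by convolution with $2^{jd}h(2^j\cdot)$, where $\int|z||h(z)|\,dz\le C$. Hence
\[
2^{j/2}\|[T,S_{j-3}q]\Delta_jF\|_2\le C2^{-j/2}\|\nabla S_{j-3}q\|_r\,b_j\le Cb_j\sum_{i\le j}2^{(i-j)/2}a_i,
\]
which is bounded in $\ell^2$ by the inequalities of Young and H\"older. For the second sum, with the maximal operator $\mathcal M$,
\[
\sum_j2^j\|[T,\Delta_jq]S_{j-3}F\|_2^2\le C\int\sum_j2^j|\Delta_jq|^2\bigl((\mathcal MF)^2+(\mathcal MTF)^2\bigr)\,dx\le C.
\]
Here we used H\"older's inequality and the square function description of $H^{1/2,r}$. In the third sum, the boundedness of $T$ on $L^2$ and $L^p$ gives the bound $Ca_jb_k$.
\end{proof}

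\subsection{Regularity for the second-order operator}

\begin{proposition}\label{reg}
We have $W\subset H^{3/2}(\Omega)$ with continuous embedding.
\end{proposition}
\begin{proof}
Let $Q_n$ be standard mollifications of the extension \eqref{ext}. They take values in $K$, and $\|\Ss Q_n\|_{2d}\le\|\Ss Q\|_{2d}$. Let $\eps\in(0,1)$. Approximating $Q-I$ by a test function and then mollifying, we obtain
\begin{equation}\label{split}
Q_n=I+q_n'+q_n'',\qquad\|q_n'\|_{H^{1/2,2d}}\le\eps,\qquad\|q_n''\|_{C^1}+\|q_n''\|_{H^{1/2,4d}}\le C_\eps .
\end{equation}
In this proof $C$ is independent of $n$ and $\eps$, and $C_\eps$ is independent of $n$. Let $B_n$ and $W_n$ be the operator and the space belonging to $Q_n$. For a real $u\in C^\infty(\overline\Omega)$ put
\[
X=\|\nabla u\|_{H^{1/2}(\Omega)},\qquad Y=\|\nabla u\|_\Gamma,\qquad g=\nu\cdot Q_n\nabla u .
\]

\emph{Step 1: Estimate of $Y$.}
Choose $h\in C_c^\infty(\R^d,\R^d)$ with $h\cdot\nu\ge c>0$ almost everywhere on $\Gamma$. As $Q_n$ is symmetric,
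\begin{multline*}
\Div\bigl((Q_n\nabla u\cdot\nabla u)h-2(h\cdot\nabla u)Q_n\nabla u\bigr)\\
=2(h\cdot\nabla u)B_nu+\sum_ih_i(\partial_iQ_n)\nabla u\cdot\nabla u+O(|\nabla u|^2),
\end{multline*}
where the implied constant depends only on $h$ and $\kappa$. Integration over $\Omega$ gives
\[
Y^2\le C\|g\|_\Gamma Y+C_\eps\|u\|_{W_n}^2+C\sum_i\Bigl|\int_\Omega h_i(\partial_iq_n')\nabla u\cdot\nabla u\,dx\Bigr|.
\]
The norm of $\partial_iq_n'$ in $H^{-1/2,2d}(\R^d)$ is at most $C\eps$. Applying (F2) to an extension of $\nabla u$, we bound the last sum by $C\eps X^2$. Thus
\begin{equation}\label{rellich}
Y\le C\sqrt\eps\,X+C_\eps\|u\|_{W_n}.
\end{equation}

\emph{Step 2: Estimate of $X$.}
For $A\in U$ let $k_A$ be the gradient of the fundamental solution of $-\Div A\nabla$. It is odd and homogeneous of degree $1-d$, with Fourier transform $i\xi/(A\xi\cdot\xi)$. Let $T_A=(T_A^{jk})$ be the multiplier with symbol $\xi\xi^T/(A\xi\cdot\xi)$. The field $F=\one_\Omega\nabla u$ satisfies, on $\R^d$,
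\[
-\Div(Q_nF)=\one_\Omega B_nu+g\,dS,\qquad\partial_jF_i-\partial_iF_j=g_{ij}\,dS,
\]
where $g_{ij}=\nu_i\partial_ju-\nu_j\partial_iu$. Taking Fourier transforms, we find
\[
T_A(Q_nF)=k_A*(\one_\Omega B_nu+g\,dS),\qquad\bigl(F-T_A(AF)\bigr)_j=\sum_i(Ak_A)_i*(g_{ij}\,dS).
\]
Let $G(A)$ be the sum of these two fields, and let
\[
R(A)_j=\sum_{k,l}[T_A^{jk},(Q_n)_{kl}]F_l .
\]
Then
\begin{equation}\label{param}
F_j=G(A)_j-R(A)_j+\sum_{k,l}(A-Q_n)_{kl}\,T_A^{jk}F_l .
\end{equation}

The kernels and symbols are smooth in $A$ on a neighbourhood of $\overline U$, and differentiation in $A$ preserves parity and homogeneity. Let $|\sigma|\le m+1$. By (F4), and by the Calder\'on--Zygmund bound $L^2(\Omega)\to H^1(\Omega)$ for the volume potential,
\[
\|\partial_A^\sigma G(A)\|_{H^{1/2}(\Omega)}\le C(Y+\|B_nu\|_\Omega).
\]
We apply Lemma~\ref{comm} to $q_n'$ with $r=2d$ and to $q_n''$ with $r=4d$. With H\"older's inequality this gives
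\[
\|\partial_A^\sigma R(A)\|_{H^{1/2}(\Omega)}\le C\eps\|F\|_{p_*}+C_\eps\|F\|_2^{1/2}\|F\|_{p_*}^{1/2}\le C\eps X+C_\eps\|u\|_{W_n}.
\]
For almost every $x\in\Omega$, both sides of \eqref{param} are equal as elements of $H^{m+1}(U)$, hence for all $A$. We may therefore insert $A=Q_n(x)$, and then the last sum vanishes. Lemma~\ref{subst}, applied to $G-R$, yields
\begin{equation}\label{square}
X\le CY+C\eps X+C_\eps\|u\|_{W_n}.
\end{equation}

\emph{Step 3: Passage to the limit.}
For a fixed small $\eps$, \eqref{rellich} and \eqref{square} give
\begin{equation}\label{apriori}
\|u\|_{H^{3/2}(\Omega)}\le C_0\|u\|_{W_n}
\end{equation}
with $C_0$ independent of $n$. This extends to complex $u$, and by (F5) to all $u\in W_n$.

Now let $u\in W$. Let $u_n\in W_n$ be the Lax--Milgram solution of
\[
B_nu_n+u_n=Bu+u,\qquad\partial_\nu^{Q_n}u_n=\dn u .
\]
Subtracting the weak formulations, we get $\|u_n-u\|_{H^1(\Omega)}\le C\|(Q_n-Q)\nabla u\|_\Omega\to0$. Hence $\|u_n\|_{W_n}\to\|u\|_W$. The claim follows from \eqref{apriori} by weak compactness.
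\end{proof}

\subsection{Existence of the co-normal trace}\label{s33}
For the reverse inclusion we work in $E=L^2(\R^{d-1},\C\times\C^{d-1})$ with the self-adjoint operator
\[
\mathsf D=\begin{pmatrix}0&\Div'\\-\nabla'&0\end{pmatrix},
\]
for which the test functions are a core. Let $\mathsf B\in L^\infty(\R^{d-1},\C^{d\times d})$ satisfy $\operatorname{Re}\mathsf B\ge c>0$ pointwise, and put $\Lambda=\mathsf{DB}$. By \cite[Section~3]{AAM10}, which builds on \cite{AKM06}, $\Lambda$ is closed and densely defined, the operators
\[
P_t=(1+t^2\Lambda^2)^{-1},\qquad\Psi_t=t\Lambda P_t\qquad(t>0)
\]
are uniformly bounded, and $\|v\|^2\le C\int_0^\infty\|\Psi_tv\|^2\frac{dt}t$ for all $v$ in the range of $\Lambda$. The constants depend only on $d$, $c$ and $\|\mathsf B\|_\infty$. We apply this to $(1-P_1)v$, and for $t\ge1$ we use $\Psi_t(1-P_1)=t^{-1}(1-P_t)\Psi_1$. The result is
\begin{equation}\label{quad}
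\|v\|^2\le C\Bigl(\|P_1v\|^2+\|\Psi_1v\|^2+\int_0^1\|\Psi_tv\|^2\frac{dt}t\Bigr)\qquad(v\in E).
\end{equation}

\begin{lemma}\label{initial}
Let $f,e,h\in L^2((0,1),E)$ and $f_0\in E$. Suppose that $f'+\Lambda(f+e)=h$ and $f(0)=f_0$ hold weakly, that is, after pairing with any element of $D(\Lambda^*)=D(\mathsf D)$. Then
\[
\|f_0\|^2\le C\int_0^1\!\!\int_0^1\frac{\|f(s)-f(t)\|^2}{|s-t|^2}\,ds\,dt+C\int_0^1\Bigl(\|f(t)\|^2+\|h(t)\|^2+\frac{\|e(t)\|^2}t\Bigr)dt,
\]
where $C$ depends only on $d$, $c$ and $\|\mathsf B\|_\infty$.
\end{lemma}
\begin{proof}
For $\eta\in C_c^\infty([0,1))$ and $0<t\le1$ write $\eta_t[f]=\int_0^1\eta(s)f(ts)\,ds$. Test the equation with $\eta(\cdot/t)$. As $\Lambda^{**}=\Lambda$, we obtain $\eta_t[f+e]\in D(\Lambda)$ and
\begin{equation}\label{tested}
\eta(0)f_0=-(\eta')_t[f]+t\Lambda\,\eta_t[f+e]-t\,\eta_t[h].
\end{equation}
Fix $\eta$ with $\eta=1$ near $0$ and $\int\eta=0$. For $t=1$, \eqref{tested} gives the required bound for $P_1f_0$ and $\Psi_1f_0$.

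Next apply $\Psi_t$ to \eqref{tested}, apply $P_t$ to the same identity with $\eta'$ in place of $\eta$, and add. The terms $\Psi_t(\eta')_t[f]$ cancel, leaving
\[
\Psi_tf_0=(1-P_t)\eta_t[f+e]-P_t(\eta'')_t[f]+\Psi_t(\eta')_t[e]-t\Psi_t\eta_t[h]-tP_t(\eta')_t[h].
\]
Both $\eta$ and $\eta''$ have mean zero, so the constant $f(t)$ may be subtracted from $f$ here. By the Cauchy--Schwarz inequality,
\[
\|\Psi_tf_0\|^2\le\frac Ct\int_0^t\bigl(\|f(s)-f(t)\|^2+\|e(s)\|^2+t^2\|h(s)\|^2\bigr)ds .
\]
Integrate against $dt/t$ over $(0,1)$ and use \eqref{quad}.
\end{proof}

\begin{theorem}\label{second}
Under Hypotheses~\ref{h1} and~\ref{h2}, $W=H^{3/2}_B(\Omega)$ with equivalent norms.
\end{theorem}
\begin{proof}
One inclusion is Proposition~\ref{reg}. For the other, let $\|u\|_{H^{3/2}_B(\Omega)}=1$. We claim that
\begin{equation}\label{strip}
\int_{\Omega\cap\{\varrho<\tau\}}|\nabla u|^2\,dx\le C\tau\qquad\text{for small }\tau>0 .
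\end{equation}

Near a given boundary point, after a rotation, $\Omega$ coincides with $\{x_d>\phi(x')\}$ for a Lipschitz function $\phi$ on $\R^{d-1}$. Let $\chi$ be a smooth cut-off function supported in such a neighbourhood, and let $\Phi(x',t)=(x',\phi(x')+t)$. The Jacobian matrix $\Phi'$ is independent of $t$ and has determinant $1$. On $\{t>0\}$ put
\[
A=(\Phi')^{-1}(Q\circ\Phi)(\Phi')^{-T},\qquad V=(V',V_d)=(\chi\circ\Phi)\nabla(u\circ\Phi),
\]
with the representative of $Q$ from (F3). Both $\Div(AV)$ and $\partial_tV'-\nabla'V_d$ have $L^2$-norm at most $C$.

Let $f=((AV)_d,V')$, and define the matrix $\hat A$ by
\[
\hat A\bigl((A\xi)_d,\xi'\bigr)=\bigl(\xi_d,(A\xi)'\bigr)\qquad(\xi\in\C^d).
\]
It is bounded and uniformly accretive \cite[Proposition~3.2]{AAM10}, and it is a Lipschitz function of the bounded, uniformly elliptic matrix $A$. Writing $\hat A_t=\hat A(\cdot,t)$, we have
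\[
\partial_tf+\mathsf D\hat A_tf=h,\qquad\|f\|_{L^2((0,\infty),E)}+\|h\|_{L^2((0,\infty),E)}\le C .
\]

The entries of $f$ are linear combinations of those of $(\chi\nabla u)\circ\Phi$ and $(\chi Q\nabla u)\circ\Phi$, with bounded coefficients that depend only on $x'$. By Lemma~\ref{subst}, $\nabla u$ and $Q\nabla u$ extend to elements of $H^{1/2}(\R^d)\subset L^2(\R^{d-1},H^{1/2}(\R))$. Since $\Phi$ only translates each vertical line,
\[
\int_0^\infty\!\!\int_0^\infty\frac{\|f(s)-f(t)\|^2}{|s-t|^2}\,ds\,dt\le C .
\]

Let $\tau>0$ be a Lebesgue point of $f\colon(0,\infty)\to E$. Put $\Lambda=\mathsf D\hat A_\tau$ and $e(t)=\hat A_\tau^{-1}(\hat A_t-\hat A_\tau)f(t)$. Then $f'+\Lambda(f+e)=h$ holds weakly on $(\tau,\tau+1)$, with initial value $f(\tau)$. By H\"older's inequality and (F3), applied with $\phi+\tau$,
\[
\int_\tau^\infty\frac{\|e(t)\|^2}{t-\tau}\,dt\le C\Bigl(\iint\frac{|Q(\Phi(x',t))-Q(\Phi(x',\tau))|^{2d}}{|t-\tau|^d}\,dx'dt\Bigr)^{1/d}\|\nabla u\|_{L^{p_*}(\Omega)}^2\le C .
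\]
Lemma~\ref{initial} gives $\|f(\tau)\|\le C$ for almost every $\tau$, with $C$ independent of $\tau$. Now $|V|\le C|f|$, and $t$ is comparable to $\varrho\circ\Phi$ near the boundary point. So \eqref{strip} follows by integration and a finite covering of $\Gamma$.

The functional $\ell(v)=\la Q\nabla u,\nabla v\ra_\Omega-\la Bu,v\ra_\Omega$ vanishes on $H^1_0(\Omega)$. For $v\in C^\infty(\overline\Omega)$ we thus have $\ell(v)=\ell\bigl((1-\varrho/\tau)_+v\bigr)$. Letting $\tau\to0$ and using \eqref{strip}, we obtain
\[
|\ell(v)|\le C\limsup_{\tau\to0}\frac1\tau\int_{\Omega\cap\{\varrho<\tau\}}|\nabla u||v|\,dx\le C\|v\|_\Gamma .
\]
By density and the Riesz representation theorem, $u\in W$ and $\|\dn u\|_\Gamma\le C$.
\end{proof}

\subsection{Counterexamples}

\begin{proposition}\label{counter}
On every $\Omega$ as in Hypothesis~\ref{h1}, each of the following classes contains a symmetric, uniformly elliptic $Q$ with $W\not\subset H^{3/2}(\Omega)$:
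\begin{enumerate}[\upshape(i)]
\item $C^{0,1/2}(\overline\Omega)$;
\item the matrices in $C(\overline\Omega)\cap C^\infty(\Omega)$ that belong to $H^{s,p}(\Omega)$ for all $s\ge0$ and $1<p<\infty$ with $sp<d$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The Weierstrass function $b(t)=4+\sum_{k\ge1}2^{-k/2}\cos(2^kt)$ lies in $C^{0,1/2}(\R)$, and $1\le b\le7$. It is not in $H^{1/2}$ on any interval. Otherwise a tail of the series with short enough period would be in $H^{1/2}$ on the circle, which its Fourier coefficients forbid. Let $Q=b(x_1)^{-1}I$ and $u(x)=\int_0^{x_1}b$. Then $Q\nabla u$ is constant, so $u\in W$. But $\partial_1u\notin H^{1/2}(\Omega)$.

(ii) Let $h(x)=-x_1|x|^{-d}$, which is harmonic away from $0$. Choose coordinates and $c\in(0,\frac14]$ such that $0\in\Gamma$ and, for small $r$,
\[
\Ball(re_1,cr)\subset\Omega,\qquad\Ball(-re_1,cr)\cap\Omega=\emptyset .
\]
After shrinking $c$, we also have $\partial_1h\ge c_0>0$ on $\Ball(2e_1,c)$. The functions $h_r(x)=rh(x/r+e_1)$ are harmonic near $\overline\Omega$, and $|h_r|+|\nabla h_r|\le Cr^d(r+|x|)^{-d}$ on $\overline\Omega$. Hence
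\begin{equation}\label{hr}
\|h_r\|_{H^1(\Omega)}^2+\|\nabla h_r\|_\Gamma^2\le Cr^{d-1}.
\end{equation}

Let $O=\Ball(e_1,c)$. For $k\ge1$ choose a real, rapidly oscillating $\psi_k\in C_c^\infty(O)$ with $\|\nabla\psi_k\|_\infty\le2^{-k}$ and $[\nabla\psi_k]_O\ge k$. Then $\Theta_k(y)=y+\psi_k(y)e_1$ is a diffeomorphism of $O$. The matrices
\[
q_k=(\det\Theta_k')(\Theta_k')^{-1}(\Theta_k')^{-T}-I
\]
lie in $C_c^\infty(O)$ and tend to zero uniformly. Choose small radii with $r_{k+1}\le r_k/2$ and $r_k^{1/k}\|q_k\|_{C^k}\le2^{-k}$. The balls $r_kO$ are disjoint, and we put
\[
Q=I+\sum_kq_k(\cdot/r_k).
\]
This matrix is continuous, symmetric, uniformly elliptic, and smooth in $\Omega$. For $k\ge s$ we have $\|q_k(\cdot/r_k)\|_{H^{s,p}}\le Cr_k^{d/p-s}\|q_k\|_{C^k}$. So the series converges in $H^{s,p}$ whenever $sp<d$.

Define $\Theta(x)=r_k\Theta_k(x/r_k)$ on $r_kO$ and $\Theta(x)=x$ elsewhere. This is a bi-Lipschitz map of $\overline\Omega$ onto itself that fixes $\Gamma$ pointwise. By a change of variables,
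\[
\la Q\nabla(w\circ\Theta),\nabla(v\circ\Theta)\ra_\Omega=\la\nabla w,\nabla v\ra_\Omega\qquad(v,w\in H^1(\Omega)).
\]
Thus $u_k=h_{r_k}\circ\Theta$ lies in $W$, with $Bu_k=0$ and $\dn u_k=\partial_\nu h_{r_k}$. By \eqref{hr}, $\|u_k\|_W\le Cr_k^{(d-1)/2}$. For $y\in O$,
\[
(\nabla u_k)(r_ky)=H_k(y)+(H_k(y)\cdot e_1)\nabla\psi_k(y),\qquad H_k(y)=(\nabla h)(\Theta_k(y)+e_1).
\]
The $H_k$ are uniformly bounded and uniformly Lipschitz, and $H_k\cdot e_1\ge c_0$. Solving for $\nabla\psi_k$ and rescaling, we find
\[
k\le[\nabla\psi_k]_O\le C+Cr_k^{(1-d)/2}[\nabla u_k]_{r_kO}.
\]
So no estimate $\|u\|_{H^{3/2}(\Omega)}\le C\|u\|_W$ holds. By the closed graph theorem, $W\not\subset H^{3/2}(\Omega)$.
\end{proof}

\subsection{The domain of the fourth-order operator}
We can now state the main result.

\begin{theorem}\label{main}
Let $\Omega,\alpha,\beta,\gamma,\delta$ be as in Hypothesis~\ref{h1}.
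\begin{enumerate}[\upshape(i)]
\item Let $Q\in H^{1/2,2d}(\Omega)$ be bounded, symmetric and uniformly elliptic. Then the operator \eqref{matrix} with domain \eqref{domain} is self-adjoint in $\Hh$, and its negative generates the analytic semigroup $\Tt$. For $\uu_0\in\Hh$, the function $\Tt(\cdot)\uu_0$ is the unique solution of
\[
\partial_t\uu+\Aa\uu=0,\qquad\uu(0)=\uu_0
\]
in $C([0,\infty),\Hh)\cap C^1((0,\infty),\Hh)$. Its first component $u$ solves \eqref{w1}--\eqref{w3}, and $u(t),\,\alpha Bu(t)\in H^{3/2}(\Omega)$ for $t>0$.
\item Let $s\ge0$ and $1<p<\infty$. The operator of Theorem~\ref{gen} has the domain \eqref{domain} for every bounded, symmetric, uniformly elliptic $Q\in H^{s,p}(\Omega)$ if and only if $s\ge\frac12$ and $sp\ge d$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Combine Theorems~\ref{gen} and~\ref{second}.

(ii) If $s\ge\frac12$ and $sp\ge d$, then $H^{s,p}(\Omega)\subset H^{1/2,2d}(\Omega)$, and (i) applies. Otherwise $H^{s,p}(\Omega)$ contains one of the matrices of Proposition~\ref{counter}. It therefore suffices to show that \eqref{domain} implies $W\subset H^{3/2}(\Omega)$.

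The space $N=\ker B_\delta$ is finite-dimensional, and $JN\subset D(\Aa)$ by \eqref{domW}. So $N\subset H^{3/2}(\Omega)$. Given $w\in W$, let $w_0$ be its orthogonal projection onto $N$ in $L^2(\Omega,\alpha^{-1}dx)$. Then $\alpha^{-1}(w-w_0)\perp N$, so $w-w_0=\alpha B_\delta u$ for some $u\in D(B_\delta)$. By \eqref{domW}, $Ju\in D(\Aa)$. Hence $w-w_0\in H^{3/2}(\Omega)$ by \eqref{domain}.
\end{proof}

\section{Further properties for measurable coefficients}\label{s4}

From now on only Hypothesis~\ref{h1} is assumed. We regard elements of $\Hh$ as functions on $\overline\Omega$ with the measure $\mu=dx+\beta^{-1}dS$. Let $\Ll=\Aa+1+\|\gamma\|_\infty$, so that $\Ll\ge1$.

\subsection{The threshold for H\"older continuity}
We need two facts from De Giorgi--Nash--Moser theory. First, a bounded Lipschitz domain satisfies volume doubling and the Poincar\'e inequality. By \cite{Stu96}, see also \cite{GS11}, $e^{-tB_N}$ therefore has a kernel $\mathsf k_t\in C(\overline\Omega\times\overline\Omega)$, and for $0<t\le1$,
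\begin{equation}\label{gauss}
0\le\mathsf k_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},\qquad\mathsf k_t(x,y)\ge ct^{-d/2}\ \text{ if }|x-y|^2\le t .
\end{equation}
Second, by \cite[Section~3]{Nit11} there is $\vartheta_0>0$ such that
\begin{equation}\label{nittka}
\|u\|_{C^{0,\vartheta_0}(\overline\Omega)}\le C\bigl(\|u\|_\Omega+\|Bu\|_\infty+\|\dn u\|_\infty\bigr)\qquad(u\in W).
\end{equation}

For $w\in W$, insert $v=\mathsf k_s(x,\cdot)$ into \eqref{green} and integrate over $s\in(\sigma,t)$. As $\sigma\to0$, $e^{-\sigma B_N}w$ tends to $w$ in $H^1(\Omega)$. So for $\mu$-almost every $x$,
\begin{equation}\label{rep}
|w(x)|\le\int_\Omega\mathsf k_t(x,\cdot)|w|+\int_0^t\Bigl(\int_\Omega\mathsf k_s(x,\cdot)|Bw|+\int_\Gamma\mathsf k_s(x,\cdot)|\dn w|\,dS\Bigr)ds .
\end{equation}

\begin{theorem}\label{hoelder}
Let $\theta>0$ and $\theta_d=\max\{\frac d8,\frac{d-1}6\}$. The following are equivalent.
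\begin{enumerate}[\upshape(i)]
\item $\theta>\theta_d$.
\item $D(\Ll^\theta)\subset C^{0,\vartheta}(\overline\Omega)$ for some $\vartheta\in(0,1)$.
\item $D(\Ll^\theta)\subset L^\infty(\mu)$.
\end{enumerate}
In particular, $\Tt(t)\uu_0$ is H\"older continuous for $t>0$. For an integer $k\ge1$, the space $D(\Aa^k)$ consists of H\"older continuous functions if and only if $d\le6k$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). If $\Aa Ju=(f,g)$ and $w=\alpha Bu$, then
\begin{equation}\label{system}
Bu=\alpha^{-1}w,\quad\dn u=-\delta u,\qquad Bw=f,\quad\dn w=\beta^{-1}(g-\gamma u)-\delta w .
\end{equation}
By \eqref{gauss}, $\int_0^1\mathsf k_s(x,y)\,ds\le C|x-y|^{3/2-d}$. Since $\mu(\Ball(x,r))\le Cr^{d-1}$, this kernel is bounded in $L^a(\mu)$ in each variable, uniformly in the other, for some $a>1$. Suppose that $Ju$ is an eigenfunction and $u,w\in L^p(\mu)$. Then \eqref{rep}, \eqref{system} and Young's inequality lower $\frac1p$ by $1-\frac1a$, or to zero. After finitely many steps, $u$ and $w$ are bounded.

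For $\lambda\ge1$ let $E_\lambda$ be the span of the eigenfunctions of $\Ll$ with eigenvalue at most $\lambda$. The norm $M$ of the inclusion $E_\lambda\to L^\infty(\mu)$ is finite. Let $Ju\in E_\lambda$ have norm $1$ in $\Hh$. Then $\|w\|_\Omega\le C\lambda^{1/2}$ and $\|\Aa Ju\|_\infty\le C\lambda M$.

We apply \eqref{rep} to $w$ at time $r^2$ and to $u$ at time $t$. As $\int_\Gamma\mathsf k_s(x,\cdot)\,dS\le Cs^{-1/2}$, the terms containing $\delta$ can be absorbed if $r^2,t\le t_0$, where $t_0\le\frac14$ is fixed and small. This gives
\begin{align}
\|w\|_\infty&\le C\bigl(r^{-d/2}\lambda^{1/2}+r\lambda M\bigr),\label{wb}\\
\|u\|_\infty&\le Ct^{-d/4}+C\int_0^t\min\bigl\{s^{-d/4}\lambda^{1/2},\|w\|_\infty\bigr\}\,ds.\label{ub}
\end{align}
For $d\le3$, the choice $t=t_0\lambda^{-1/2}$ in \eqref{ub} yields $M\le C\lambda^{d/8}$. For $d\ge4$, take $t=t_0$, split the integral at $r^2$, and use \eqref{wb}. The supremum over $u$ gives
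\[
M\le C\lambda^{1/2}r^{2-d/2}\log(1/r)+Cr^3\lambda M .
\]
Now let $r$ be a small fixed multiple of $\lambda^{-1/3}$. In all dimensions we arrive at
\[
M\le C\lambda^{\theta_d}\log(2\lambda).
\]

By \eqref{nittka} and \eqref{wb}, we also have $\|u\|_{C^{0,\vartheta_0}}\le C\lambda^{\theta_d+2}$. Fix $\theta'\in(\theta_d,\theta)$. Interpolation gives $\|u\|_{C^{0,\vartheta}}\le C\lambda^{\theta'}$ for some small $\vartheta>0$ independent of $\lambda$. The spectral component of $\uu\in D(\Ll^\theta)$ in $[2^j,2^{j+1})$ has norm at most $2^{-j\theta}\|\Ll^\theta\uu\|_\Hh$. So these components are summable in $C^{0,\vartheta}(\overline\Omega)$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). By the closed graph theorem, $\Ll^{-\theta}\colon L^2(\mu)\to L^\infty(\mu)$ is bounded. As $\mu$ is finite, $\Ll^{-\theta}$ is a Hilbert--Schmidt operator. So the eigenvalues $l_1\le l_2\le\dots$ of $\Ll$ satisfy $\sum l_n^{-2\theta}<\infty$. This forces $\theta>\theta_d$ once we know that
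\begin{equation}\label{weyl}
l_n\le Cn^{4/d}\qquad\text{and}\qquad l_n\le Cn^{3/(d-1)}.
\end{equation}
The first $n$ eigenvalues of $B_\delta$ are $O(n^{2/d})$, by comparison with the Dirichlet Laplacian on a cube. The min-max principle for $\fa$, applied to the span of their eigenfunctions, gives the first bound.

For the second, let $L\ge2$, let $r$ be small, and choose a maximal $Lr$-separated set $x_1,\dots,x_n$ in $\Gamma$. Then $n\ge c(Lr)^{1-d}$. For $\zeta\in\C^n$ put
\[
v=r^d\sum_j\zeta_j\mathsf k_{r^2/2}(\cdot,x_j),\qquad u=e^{-r^2B_N/2}v=r^d\sum_j\zeta_j\mathsf k_{r^2}(\cdot,x_j).
\]
By \eqref{gauss} and Schur's test,
\[
\|v\|_\Omega^2=r^{2d}\sum_{i,j}\zeta_i\overline{\zeta_j}\,\mathsf k_{r^2}(x_i,x_j)\le Cr^d|\zeta|^2,
\]
and so $\|Bu\|_\Omega^2\le Cr^{d-4}|\zeta|^2$. Take arbitrary points $y_i\in\Gamma\cap\Ball(x_i,r)$. The matrix $(r^d\mathsf k_{r^2}(y_i,x_j))$ has diagonal entries at least $c$. Its off-diagonal row and column sums are at most $c/2$ once $L$ is fixed large enough. Hence $\sum_i|u(y_i)|^2\ge\frac{c^2}4|\zeta|^2$, and averaging over the $y_i$ gives $\|u\|_\Gamma^2\ge c'r^{d-1}|\zeta|^2$. Therefore
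\[
\|Bu\|_\Omega^2\le Cr^{-3}\|u\|_\Gamma^2 .
\]

It remains to correct the boundary condition. By \eqref{trace} we can fix $\omega$ such that $\fb_\delta+\omega$ is coercive and
\[
\fb_\delta(z,z)+\omega\|z\|_\Omega^2\ge2(1+\|\delta\|_\infty)\|z\|_\Gamma^2+\|z\|_\Omega^2\qquad(z\in H^1(\Omega)).
\]
Let $z\in W$ solve $Bz+\omega z=0$ and $\dn z+\delta z=-\delta u$. Testing with $z$ gives $\|z\|_\Gamma\le\frac12\|u\|_\Gamma$ and $\|Bz\|_\Omega\le C\|u\|_\Gamma$. Moreover $u+z\in D(B_\delta)$. So the elements $J(u+z)$ form an $n$-dimensional subspace of $D(\fa)$ on which the Rayleigh quotient is at most $Cr^{-3}$. This proves \eqref{weyl}.
\end{proof}

\subsection{Eventual positivity}
The link between a strictly positive ground state and eventual positivity goes back to \cite{DGK16}; it is used in \cite{DKP21,Plo24} with a constant ground state. For $\delta\ne0$ we find the ground state from the positivity of $\Aa^{-1}$.

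\begin{theorem}\label{pos}
Let $\gamma=0$ and $\delta\ge0$, and let $\lambda_1$ be the lowest eigenvalue of $\Aa$. Then there are $t_1,c>0$ such that
\[
\Tt(t)\ff\ge c\,e^{-\lambda_1t}\int\ff\,d\mu\quad\text{on }\overline\Omega\qquad(t\ge t_1,\ 0\le\ff\in\Hh).
\]
\end{theorem}
\begin{proof}
We first show that $\lambda_1$ is simple, with an eigenfunction that is strictly positive on $\overline\Omega$. If $\delta=0$, then $\lambda_1=0$ and $\ker\Aa=J\ker B_N$ consists of the constants.

Otherwise $\fb_\delta$ is coercive and $\lambda_1>0$. Let $\ff\ge0$, $Ju=\Aa^{-1}\ff$ and $w=\alpha Bu$. By \eqref{system},
\[
\fb_\delta(w,v)=\la\ff,Jv\ra_\Hh,\qquad\fb_\delta(u,v)=\la\alpha^{-1}w,v\ra_\Omega\qquad(v\in H^1(\Omega)).
\]
Testing with negative parts gives $w\ge0$ and then $u\ge0$. Thus $\Aa^{-1}$ preserves positivity.

Let $J\varphi$ be a real eigenfunction for $\lambda_1$. It is continuous by Theorem~\ref{hoelder}. Its modulus also maximizes the Rayleigh quotient of $\Aa^{-1}$, so it is an eigenfunction too, and $B_\delta|\varphi|\ge0$ by the above. Hence $|\varphi|\ge e^{-B_\delta}|\varphi|$. By \cite[Section~4.2]{AEG20}, $e^{-B_\delta}$ maps nonzero nonnegative functions to continuous functions that are strictly positive on $\overline\Omega$. So no real eigenfunction for $\lambda_1$ has a zero in the connected set $\overline\Omega$, which proves the claim.

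Let $\Pi$ be the orthogonal projection onto this eigenspace. Its kernel is bounded below by some $2c>0$. By Theorem~\ref{hoelder} and duality, $\Tt(1)$ is bounded from $L^2(\mu)$ to $L^\infty(\mu)$ and from $L^1(\mu)$ to $L^2(\mu)$. Because of the spectral gap, $e^{\lambda_1t}\Tt(t)\to\Pi$ in the norm of operators from $L^1(\mu)$ to $L^\infty(\mu)$. Choose $t_1$ so that the difference has norm at most $c$ for $t\ge t_1$.
\end{proof}

\end{document}
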